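\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Nonlinear interpolation without tame estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alazard, Burq, Ifrim, Tataru and Zuily proved that a map defined on a ball of $H^s$ is continuous if it is Lipschitz for a weaker norm and tame for a stronger one. We show that the tame estimate can be replaced by a bound on one ball of $H^\sigma$, uniform for $\sigma\ge s$ close to $s$. At the same time, the Lipschitz bound can be replaced by a modulus of continuity as large as $\delta^{1-C/\log\log\log(1/\delta)}$. More precisely, on general scales of Besov type, we determine exactly the moduli and the sets of exponents $\sigma$ for which continuity follows. As a consequence, a weakly Lipschitz map which is bounded on a ball of each $H^\sigma$, with no uniformity at all, is continuous in $H^\sigma$ for almost every $\sigma$, though not necessarily for every $\sigma$. H\"older moduli are not sufficient in general, but Yudovich's stability estimate is sufficient for flows satisfying a two-sided energy inequality.
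\end{abstract}

\maketitle

\section{Introduction}

The interpolation of nonlinear maps was developed by Lions, Peetre~\cite{Peetre} and Tartar~\cite{Tartar}, and was applied to the Cauchy problem by Bona and Scott~\cite{BonaScott}. The constants in these results may depend only on low norms, which is too restrictive for quasilinear equations. Alazard, Burq, Ifrim, Tataru and Zuily~\cite{ABITZ} removed this restriction, building on~\cite{IT}. They proved that a map $\Phi$, defined on a ball of $H^s$, is continuous with values in $H^s$ as soon as it satisfies on that ball, for some $s_0<s<s_1$,
\begin{equation}\label{old}
\|\Phi(v)-\Phi(w)\|_{H^{s_0}}\le C_0\|v-w\|_{H^{s_0}},\qquad
\|\Phi(v)\|_{H^{s_1}}\le C_1\|v\|_{H^{s_1}}.
\end{equation}
See~\cite{IPT} for a recent use of this route to continuous dependence.

The second inequality in~\eqref{old} is a \emph{tame} estimate: it is linear in the highest norm, and it applies to data for which that norm is arbitrarily large. A proof of local existence needs less, namely that data of size at most $R$ in $H^\sigma$ give rise to bounded solutions in $H^\sigma$. We show that this weaker information already implies continuity, and we find how far the first inequality in~\eqref{old} can then be relaxed.

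The main result, Theorem~\ref{Tmain}, and its converse, Theorem~\ref{Tsharp}, are stated in Section~\ref{S:2}. Here we describe what they give in the Sobolev spaces $H^\sigma=H^\sigma(\R^d)$. We write $B_\sigma(R)=\{v:\|v\|_{H^\sigma}<R\}$, $H^\infty=\bigcap_\sigma H^\sigma$ and $L^\mu H^\sigma=L^\mu((0,T);H^\sigma)$.

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. We measure its deviation from linearity by the numbers $\alpha_j\in[0,1]$ defined by
\begin{equation}\label{alpha}
\omega(\delta_j)=\delta_j^{1-\alpha_j},\qquad \delta_j=2^{-2^j},\quad j\in\N .
\end{equation}
We call a sequence $(\kappa_j)$ in $[0,1]$ a \emph{Nakano sequence} if
\[
\sum_{j} 2^{-A/\kappa_j}<\infty\quad\text{for some }A>0,
\]
where $2^{-A/0}=0$. A condition of this form governs the equality of sequence spaces with variable exponents~\cite{Nakano}. The modulus $\omega$ is \emph{admissible} if $(\alpha_j)$ is a Nakano sequence.

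\begin{theorem}[Continuity from uniform bounds]\label{T1}
Let $\mu\in[2,\infty]$, $s_0<s<s_1$ and $R>0$. Let $U$ be an open subset of $B_s(R)$, and let $\Phi\colon U\to L^\mu H^{s_0}$ satisfy:
\begin{enumerate}
\item[\rm(H1)] {\sc Weak modulus of continuity}: for some admissible $\omega$ and some $C_0$,
\[
\|\Phi(v)-\Phi(w)\|_{L^\mu H^{s_0}}\le C_0\,\omega\big(\|v-w\|_{H^{s_0}}\big)\qquad\text{for all } v,w\in U.
\]
\item[\rm(H2)] {\sc Uniform bound}: for some $C_1$,
\[
\|\Phi(v)\|_{L^\mu H^\sigma}\le C_1\qquad\text{for all }\sigma\in[s,s_1]\text{ and } v\in U\cap H^\infty\cap B_\sigma(R).
\]
\end{enumerate}
Then the following hold.
\begin{enumerate}[i)]
\item {\sc Continuous dependence}: $\Phi$ maps $U$ continuously into $L^\mu H^s$.
\item {\sc Continuity in time}: if $\mu=\infty$, $v\in U$ and $\Phi(v)\in C^0([0,T];H^{-\infty})$, then $\Phi(v)\in C^0([0,T];H^s)$.
\end{enumerate}
\end{theorem}

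\begin{remark}
The estimates~\eqref{old} imply (H1) and (H2) near each point, with a smaller $s_1$ (Proposition~\ref{Pold}). Theorem~\ref{T1} therefore contains the continuity statements of~\cite{ABITZ}. Hypothesis (H2) asks for no propagation of regularity: it says nothing about the $H^\sigma$ norm of $\Phi(v)$ when $\|v\|_{H^\sigma}\ge R$.
\end{remark}

\begin{remark}
Write $\omega(\delta)=\delta^{1-\kappa(\delta)}$. The modulus is admissible if $\kappa(\delta)\log\log\log(1/\delta)$ stays bounded as $\delta\to0$, and it is not admissible if this quantity tends to infinity. Thus moduli of size $\delta|\log\delta|^N$, or $\delta\exp(|\log\delta|^\gamma)$ with $\gamma<1$, are admissible, while $\delta^\gamma$ is not. Theorem~\ref{T1} is false for \emph{every} non-admissible modulus, even for one-parameter groups which are tame uniformly in $\sigma$. It is also false for $\mu<2$. See Section~\ref{S:5}.
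\end{remark}

One would like to dispense with the uniformity in $\sigma$ as well. This is impossible at a prescribed exponent: there is a weakly Lipschitz map which is bounded on the bounded sets of every $H^\sigma$, $\sigma\ge s$, and discontinuous in $H^s$ (Section~\ref{S:5.3}). Such exponents are, however, exceptional.

\begin{theorem}[Boundedness implies continuity at almost every exponent]\label{T2}
Let $\mu\in[2,\infty]$ and $s_0<s<s_1$, and let $\Phi\colon B_s(R)\to L^\mu H^{s_0}$ satisfy {\rm(H1)}. Assume that, for each $\sigma\in(s,s_1)$, the set $\Phi(B_\sigma(R)\cap H^\infty)$ is bounded in $L^\mu H^\sigma$. Then $\Phi$ maps $B_\sigma(R)$ continuously into $L^\mu H^\sigma$ for all $\sigma\in(s,s_1)$ outside a nowhere dense set of Lebesgue measure zero.
\end{theorem}

A log-Lipschitz differential inequality for the difference of two solutions leads to Yudovich's modulus $\delta^{\exp(-Ct)}$, which is not admissible. It can nevertheless be reached by using the semigroup property.

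\begin{theorem}[Flows with Yudovich stability]\label{T3}
Let $s_0<s<s_1$. Consider maps $\Phi_t\colon B_s(R)\to H^{s_0}$, $0\le t\le T$, such that $\Phi_0=\mathrm{Id}$, and $\Phi_{t+t'}(v)=\Phi_{t'}(\Phi_t(v))$ whenever $v,\Phi_t(v)\in B_s(R)$ and $t+t'\le T$. Assume:
\begin{enumerate}
\item[\rm(F1)] {\sc Stability}: for all $t\in[0,T]$ and $v,w\in B_s(R)$,
\[
\|\Phi_t(v)-\Phi_t(w)\|_{H^{s_0}}\le C_0\|v-w\|_{H^{s_0}}^{\exp(-C_0t)}.
\]
\item[\rm(F2)] {\sc Energy inequality}: for all $t\in[0,T]$, $\sigma\in[s,s_1]$ and $v\in B_s(R)\cap H^\infty$,
\[
e^{-C_1t}\|v\|_{H^\sigma}\le\|\Phi_t(v)\|_{H^\sigma}\le e^{C_1t}\|v\|_{H^\sigma},
\qquad\text{where }\|v\|_{H^\sigma}=\|\langle D\rangle^\sigma v\|_{L^2}.
\]
\end{enumerate}
Then, for every $u\in B_s(e^{-C_1T}R)$, we have $\sup_{t\le T}\|\Phi_t(v)-\Phi_t(u)\|_{H^s}\to0$ as $v\to u$ in $H^s$.
\end{theorem}

Let us indicate where the ingredients of the proofs come from. The comparison of $\Phi(v)$ with the image of a regularization $S_nv$ goes back to Tartar~\cite{Tartar} and to Bona and Smith~\cite{BonaSmith}. Tartar's theorem covers H\"older maps as well, with a loss of regularity. As in the method of frequency envelopes of Tao~\cite{Tao}, which underlies~\cite{ABITZ,IT}, we deduce continuity from a uniform bound on the high frequencies. Koch and Tzvetkov~\cite{KT}, and more recently Guo, Yang and Zhang~\cite{GYZ}, obtain such a bound for specific equations by proving energy estimates with general slowly varying weights. Here only the usual norms are available.

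The main new point is that we estimate $\Phi(S_nv)$ in a space $H^{s+\tau_n}$ which depends on $n$ and on $v$. Roughly, $\tau_n$ is the largest exponent for which $S_nv$ still lies in $B_{s+\tau_n}(R)$. Letting an exponent tend to an endpoint in this way is in the spirit of Yano's extrapolation theorem~\cite{Yano} and of Yudovich's uniqueness proof~\cite{Yudovich}. The difficulty is to sum the resulting bounds without a logarithmic loss, which is done in Lemma~\ref{Lstop}. Theorem~\ref{T2} uses in addition the Marcinkiewicz integral~\cite{Stein}.

\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{S:2} contains the abstract setting and the statements of Theorems~\ref{Tmain} and~\ref{Tsharp}. The first is proved in Section~\ref{S:3}, and Theorems~\ref{T1} and~\ref{T2} follow in Section~\ref{S:4}. The counterexamples are built in Section~\ref{S:5}, and Theorem~\ref{T3} is proved in Section~\ref{S:6}. The appendix recalls what we need about the Marcinkiewicz integral.

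\section{Main result}\label{S:2}

Throughout, we fix $s_0<s<s_1$ and $q\in[1,\infty]$, and we set
\[
a=s-s_0,\qquad b=s_1-s .
\]

\subsection{Graded spaces}

\begin{definition}
A \emph{graded space} is a vector space $X$ with functions $p_k\colon X\to[0,\infty)$, $k\in\N$, such that $p_k(-u)=p_k(u)$, $p_k(u+v)\le p_k(u)+p_k(v)$, and $u=0$ if and only if all the $p_k(u)$ vanish. We set
\[
\|u\|_{\sigma,r}=\big\|(2^{k\sigma}p_k(u))_{k\in\N}\big\|_{\ell^r}\in[0,\infty].
\]
The space $X^\sigma_r$ consists of those $u$ for which this sequence is in $\ell^r$ if $r<\infty$, and tends to $0$ if $r=\infty$. It carries the distance $\|u-v\|_{\sigma,r}$.
\end{definition}

\begin{definition}
A family of maps $S_n\colon X^s_q\to X^s_q$, $n\in\N$, not necessarily linear, is a family of \emph{mollifiers with constant} $K\ge1$ if
\begin{alignat}{2}
\|u-S_nu\|_{\sigma,r}&\le K\big\|(2^{k\sigma}p_k(u))_{k\ge n}\big\|_{\ell^r}
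&\quad&\text{for }(\sigma,r)\in\{(s_0,1),(s,q)\},\label{M1}\\
\|S_nu\|_{\sigma,r}&\le K\big\|(2^{k\sigma}p_k(u))_{k\le n}\big\|_{\ell^r}
&&\text{for }\sigma\in[s,s_1],\ r\in\{1,q\}.\label{M2}
\end{alignat}
The elements of the form $S_nu$ are called \emph{smooth}.
\end{definition}

\begin{example}\label{Ex}
(1) \emph{Sobolev spaces.} Let $P_k$ be the Fourier projection on $\{2^k\le\langle\xi\rangle<2^{k+1}\}$. Take $X=H^{s_0}$, $p_k(u)=2^{-ks}\|P_ku\|_{H^s}$ and $S_n=\sum_{k\le n}P_k$. Then $K=1$, and
\begin{equation}\label{sob}
\|u\|_{H^{s_0}}\le\|u\|_{s_0,1},\qquad
\|u\|_{s+\tau,2}\le\|u\|_{H^{s+\tau}}\le2^\tau\|u\|_{s+\tau,2}\quad(\tau\ge0).
\end{equation}

(2) \emph{The generalized Besov scales of}~\cite{ABITZ}. Such a scale $(X^\sigma)_{\sigma\ge s_0}$ is a retract of the weighted spaces $\Sigma^\sigma_q(E)$ of sequences in a pseudo-normed space $E$. That is, there are bounded linear maps $\mathsf L\colon X^\sigma\to\Sigma^\sigma_q(E)$ and $\mathsf R\colon\Sigma^\sigma_q(E)\to X^\sigma$ with $\mathsf{RL}=\mathrm{Id}$. Moreover $\mathsf{LR}$ is required to be bounded on each $\Sigma^\sigma_1(E)$. Take $p_k(u)=\|(\mathsf Lu)_k\|_E$ and $S_nu=\mathsf R(1_{k\le n}\mathsf Lu)$. Then $X^\sigma_q=X^\sigma$ with equivalent pseudo-norms, and~\eqref{M1} follows from the bounds on $\mathsf{LR}$. Applying the bounds on $\Sigma^{s_0}_1(E)$ and $\Sigma^{s_1+1}_1(E)$ to sequences with one non-zero entry, we get
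\[
2^{m\sigma}p_m(S_nu)\le C\sum_{k\le n}2^{-\min(a,1)|m-k|}\,2^{k\sigma}p_k(u),\qquad\sigma\in[s,s_1],
\]
and~\eqref{M2} follows from Young's inequality. This covers the Besov and Chemin--Lerner spaces.

(3) \emph{Real interpolation spaces of any couple $A_1\subset A_0$ of normed spaces.} No retraction is needed here. Assume $0<s_0<s_1<1$, take $X=A_0$, and let $p_k(u)=\inf_{w\in A_1}(\|u-w\|_{A_0}+2^{-k}\|w\|_{A_1})$ be Peetre's functional. Let $S_nu$ realize the infimum for $k=n$ up to a factor $2$. For all $k$ we have $p_k(u-S_nu)\le2p_n(u)$ and $p_k(S_nu)\le2^{1+n-k}p_n(u)$. Since $p_k(u)$ is non-increasing and $2^kp_k(u)$ is non-decreasing in $k$, we deduce that $p_k(S_nu)\le3p_k(u)$ for $k\le n$, and $p_k(u-S_nu)\le3p_k(u)$ for $k\ge n$. These four bounds give~\eqref{M1} and~\eqref{M2}.
\end{example}

\subsection{Nonlinear interpolation}

We assume bounds only at the exponents $s+\tau$ with $\tau\in\T$, where $\T$ is a closed subset of $[0,b]$ containing $0$. The relative size of the gaps of $\T$ near $0$ is measured by
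\begin{equation}\label{beta}
\beta_j=\sup\Big\{1-\frac{\underline\tau}{\tau}\ :\ 2^{-j-1}<\tau\le2^{-j}\Big\},
\qquad\text{where }\underline\tau=\max\big(\T\cap[0,\tau]\big).
\end{equation}
If $\T=[0,b]$, then $\beta_j=0$ for large $j$. Recall that $\alpha_j$ was defined in~\eqref{alpha}.

\begin{theorem}\label{Tmain}
Let $X$ and $Y$ be graded spaces, and assume that $X$ has mollifiers with constant $K$. Let $U$ be an open subset of $\{u\in X^s_q:K\|u\|_{s,q}<R\}$, let $\omega$ be a modulus, and let $\Phi\colon U\to Y$ satisfy
\begin{alignat}{2}
&\|\Phi(v)-\Phi(w)\|_{s_0,\infty}\le C_0\,\omega\big(\|v-w\|_{s_0,1}\big)&\quad&\text{for all }v,w\in U,\label{W}\\
&\|v\|_{s+\tau,q}<R\ \Longrightarrow\ \|\Phi(v)\|_{s+\tau,q}\le C_1&&\text{for all }\tau\in\T\text{ and all smooth }v\in U.\label{B}
\end{alignat}
\begin{enumerate}
\item[\rm(a)] If $\limsup_j\max(\alpha_j,\beta_j)<1$, then $\Phi$ maps $U$ continuously into $Y^s_\infty$, and into $Y^s_r$ for every $r>q$.
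\item[\rm(b)] If $(\alpha_j)$ and $(\beta_j)$ are Nakano sequences, then $\Phi$ maps $U$ continuously into $Y^s_q$.
\end{enumerate}
\end{theorem}

The condition $\limsup\alpha_j<1$ means that $\omega(\delta)=O(\delta^\gamma)$ near $0$ for some $\gamma>0$. So, when $q=\infty$ and $\T=[0,b]$, every H\"older modulus gives continuity with no loss.

The conditions in (a) and (b) are necessary, already for scalar sequences.

\begin{theorem}\label{Tsharp}
Let $X=Y=\R^\N$ with $p_k(x)=2^{-ks}|x_k|$, the mollifiers being the truncations. Fix $\omega$ and $\T$. In each of the following cases there is a map $V\colon X^s_q\to X^s_q$ which satisfies~\eqref{W} on the whole space, satisfies~\eqref{B} for every $R$ with some $C_1=C_1(R)$, and has the stated discontinuity.
\begin{enumerate}
\item[\rm(a)] If $\limsup_j\max(\alpha_j,\beta_j)=1$, then $V$ is discontinuous with values in $X^s_\infty$.
\item[\rm(b)] If $q<\infty$ and one of $(\alpha_j)$, $(\beta_j)$ is not a Nakano sequence, then $V$ is discontinuous with values in $X^s_q$.
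\end{enumerate}
When $(\alpha_j)$ is the sequence at fault, one can also have $\|V(x)\|_{\sigma,q}\le12\|x\|_{\sigma,q}$ for all $\sigma\ge s$. When $(\beta_j)$ is at fault, one can have~\eqref{W} with $\omega(\delta)=\delta$.
\end{theorem}

The next statement shows that the main theorem of~\cite{ABITZ} is a special case of Theorem~\ref{Tmain}.

\begin{proposition}\label{Pold}
Let $X,Y$ be as in Theorem~\ref{Tmain} and let $U\subset X^s_q$ be open. Assume that $\Phi\colon U\to Y$ satisfies~\eqref{W} with $\omega(\delta)=\delta$, and that $\|\Phi(v)\|_{s_1,\infty}\le C(1+\|v\|_{s_1,1})$ for all smooth $v\in U$. Then every point of $U$ has a neighborhood on which
\[
\|\Phi(v)\|_{s+\tau,q}\le C'(1+\|v\|_{s+\tau,q})\qquad\text{for all }\tau\in[0,b/2].
\]
In particular,~\eqref{B} holds there with $\T=[0,b/2]$, for every $R$.
\end{proposition}

\begin{remark}
The converse of Proposition~\ref{Pold} is false. In the setting of Theorem~\ref{Tsharp}, let $(e_k)$ be the unit vectors and let $\Phi(x)=\sum_kx_k^2e_{2k}$. This map is weakly Lipschitz on balls and satisfies $\|\Phi(x)\|_{\sigma,q}\le\|x\|_{\sigma,q}^2$. Testing on $x=\eps e_k$ shows that, for $\sigma>s$, it satisfies no tame estimate near $0$.
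\end{remark}

\section{Proof of the main result}\label{S:3}

We shall often use that $\omega(\delta)/\delta$ is non-increasing, so that
\begin{equation}\label{conc}
\omega(\delta)\le\max(1,\delta/\delta')\,\omega(\delta')\qquad\text{for all }\delta\ge0,\ \delta'>0.
\end{equation}

\subsection{Reduction to a tail estimate}\label{S:3.1}
For $v\in U$ we write
\[
x_k=2^{ks}p_k(v),\qquad y_k=2^{ks}p_k(\Phi(v)),\qquad \Theta_N(v)=\|(x_k)_{k\ge N}\|_{\ell^q},
\]
and we associate with the sequence $x$ the sequence
\begin{equation}\label{h}
h_n=\sum_{k\ge n}2^{-a(k-n)}x_k .
\end{equation}
By~\eqref{M1}, we have $\|v-S_nv\|_{s_0,1}\le K2^{-an}h_n$.

Fix $u\in U$, and choose $\rho_0$ and $\rho$ with $\|u\|_{s,q}<\rho_0<\rho<R/K$. We have
\begin{equation}\label{tail}
\Theta_N(v)\le\Theta_N(u)+\|v-u\|_{s,q},\qquad\lim_{N\to\infty}\Theta_N(u)=0,
\end{equation}
and~\eqref{M1} gives $\|S_nv-u\|_{s,q}\le K\Theta_n(v)+\|v-u\|_{s,q}$. Hence there are a neighborhood $U'\subset U$ of $u$ and an integer $n_*$ such that
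\begin{equation}\label{nbhd}
\|v\|_{s,q}\le\rho_0\quad\text{and}\quad S_nv\in U\qquad\text{for all }v\in U',\ n\ge n_*.
\end{equation}

We say that a pair $(n,\tau)$ is \emph{allowed} for the sequence $x$ if
\[
\tau\in\T\qquad\text{and}\qquad\|(2^{\tau k}x_k)_{k\le n}\|_{\ell^q}\le\rho .
\]

\begin{lemma}\label{Lblock}
Let $v\in U'$, let $n\ge n_*$ and let $(n,\tau)$ be allowed. Then, for all real $m,m'$,
\begin{equation}\label{block}
\|(y_k)_{m<k\le m'}\|_{\ell^q}\le C_12^{-\tau m}+C\,2^{am'}\omega(2^{-an}h_n).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{M2}, $\|S_nv\|_{s+\tau,q}\le K\rho<R$. Hence $\|\Phi(S_nv)\|_{s+\tau,q}\le C_1$ by~\eqref{B}. On the other hand,~\eqref{W} and~\eqref{conc} give
\begin{equation}\label{point}
y_k\le2^{ks}p_k(\Phi(S_nv))+C_0K\,2^{ak}\omega(2^{-an}h_n).
\end{equation}
It remains to take the $\ell^q$ norm over $m<k\le m'$.
\end{proof}

Take $\tau=0$ and $m=-1$ in~\eqref{block}, and let $n$ and then $m'$ tend to infinity. We find
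\begin{equation}\label{bdd}
\|\Phi(v)\|_{s,q}\le C_1\qquad\text{for }v\in U'.
\end{equation}
Since $\|v-u\|_{s_0,1}\le C\|v-u\|_{s,q}$, hypothesis~\eqref{W} shows that $p_k(\Phi(v)-\Phi(u))\to0$ as $v\to u$, for each $k$. As $u$ is arbitrary, $\Phi$ will map $U$ continuously into $Y^s_r$ once we prove the following:
\begin{equation}\label{goal}
\begin{gathered}
\text{for every $\eps>0$, there are $M$ and a neighborhood of $u$}\\
\text{on which }\|(y_k)_{k>M}\|_{\ell^r}\le\eps .
\end{gathered}
\end{equation}

\subsection{The H\"older case}
We prove (a). Since $\omega$ is monotone and $\delta_{j+1}=\delta_j^2$, the assumption provides $\gamma\in(0,1)$ such that $\omega(\delta)\le\delta^\gamma$ and $\underline\tau\ge\gamma\tau$ for all small $\delta$ and $\tau$. Fix an integer $D\ge2/\gamma$, and let $B\ge1$. By~\eqref{tail}, there are $N$ and a neighborhood $U''\subset U'$ of $u$ on which $2^{BD}\Theta_N(v)\le(\rho-\rho_0)/2$.

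Let $v\in U''$ and $\tau=B/k$. If $k$ is large enough, independently of $v$, then
\[
\|(2^{\tau l}x_l)_{l\le Dk}\|_{\ell^q}\le2^{BN/k}\rho_0+2^{BD}\Theta_N(v)\le\rho ,
\]
so the pair $(Dk,\underline\tau)$ is allowed. We apply~\eqref{block} with $m=k-1$ and $m'=k$. As $h_n\le C\rho_0$, we obtain
\[
y_k\le C2^{-\gamma B}+C2^{-ak},
\]
with $C$ independent of $B$. This proves~\eqref{goal} for $r=\infty$. The case $q<r<\infty$ follows from~\eqref{bdd} and H\"older's inequality.

Nakano sequences tend to $0$, so this also proves (b) when $q=\infty$. For the rest of the proof of Theorem~\ref{Tmain} we assume $q<\infty$.

\subsection{Choice of the exponents}
The next lemma takes the place of the tame estimate.

\begin{lemma}\label{Lstop}
Let $0<\theta<1$, and let $w_k\ge0$ satisfy $\sum_kw_k\le\theta$. Define the non-increasing sequence
\[
\tau_n=\sup\Big\{\tau\ge0:\sum_{k\le n}2^{q\tau k}w_k\le1\Big\}\in(0,\infty].
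\]
If $\tau_M\le1$, there are integers $M=n_0<n_1<\cdots$ such that the numbers $t_\nu=\tau_{n_\nu}$ satisfy
\begin{equation}\label{spacing}
(n_{\nu+1}-n_{\nu})\,t_{\nu+1}\le1<(n_{\nu+2}-n_{\nu})\,t_{\nu+2}\qquad(\nu\ge0)
\end{equation}
and
\begin{equation}\label{carleson}
\sum_{\nu\ge1}2^{-qn_\nu t_\nu}\le\frac{7}{1-\sqrt\theta}\sum_{k\ge c/\tau_M}w_k,
\qquad c=\frac{\log_2(1/\theta)}{2q}.
\end{equation}
\end{lemma}

\begin{proof}
For every $B>0$, dominated convergence gives $\sum_{k\le n}2^{qBk/n}w_k\to\sum_kw_k<1$. Hence $n\tau_n\to\infty$. We may therefore define $n_{\nu+1}$ as the largest integer $n>n_\nu$ such that $(n-n_{\nu})\tau_n\le1$; the integer $n_\nu+1$ qualifies because $\tau_M\le1$. The first inequality in~\eqref{spacing} holds by definition, and the second by maximality.

Fix $n\ge M$. Since $\tau_n$ is finite, $\sum_{k\le n}2^{q\tau_nk}w_k=1$. The set $\{k:\tau_k>2\tau_n\}$ is of the form $\{0,\dots,k_*\}$ with $k_*<n$. By the Cauchy--Schwarz inequality and the definition of $\tau_{k_*}$,
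\[
\sum_{k\le k_*}2^{q\tau_nk}w_k\le\theta^{1/2}\Big(\sum_{k\le k_*}2^{2q\tau_nk}w_k\Big)^{1/2}\le\sqrt\theta .
\]
The indices $k_*<k\le n$ thus contribute at least $1-\sqrt\theta$. They satisfy $\tau_k\le2\tau_n\le2\tau_M$. Multiplying by $2^{-qn\tau_n}$ and using $q\tau_n\ge\tau_k/2$, we get
\begin{equation}\label{local}
(1-\sqrt\theta)\,2^{-qn\tau_n}\le\sum_{k\le n,\ \tau_k\le2\tau_M}2^{-\tau_k(n-k)/2}w_k .
\end{equation}
Now fix $k$ with $\tau_k\le 2\tau_M$. If $n_\nu\ge k$, then~\eqref{spacing} gives $n_{\nu+2}-n_\nu>1/t_{\nu+2}\ge1/\tau_k$. Therefore
\[
\sum_{\nu:\,n_\nu\ge k}2^{-\tau_k(n_\nu-k)/2}\le2\sum_{l\ge0}2^{-l/2}<7 .
\]
Finally, $\sum_{l\le k}2^{q\tau l}w_l\le2^{q\tau k}\theta$ shows that $\tau_k\ge2c/k$. So $\tau_k\le2\tau_M$ forces $k\ge c/\tau_M$. Summing~\eqref{local} over $n=n_\nu$ gives~\eqref{carleson}.
\end{proof}

\subsection{Frequency envelopes on blocks}
We now cover the high frequencies by intervals, depending on $v$, on which the right-hand sides of~\eqref{block} are summable. The statement concerns only numerical sequences.

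\begin{proposition}\label{Penv}
Let $q<\infty$ and $0<\rho_0<\rho$, and assume that $(\alpha_j)$ and $(\beta_j)$ are Nakano sequences. There exist $C$, $M_0$ and sequences $N_M\to\infty$, $\eps_M\to0$ with the following property. For every $M\ge M_0$ and every non-negative sequence $x$ with $\|x\|_{\ell^q}\le\rho_0$, there are real numbers $(m_\nu)_{\nu\ge0}$ and allowed pairs $(n_\nu,t'_\nu)_{\nu\ge1}$ with $n_\nu\ge M$, such that the intervals $(m_{\nu-1},m_\nu]$ cover $(M,\infty)$ and the numbers
\[
c_\nu=2^{-t'_\nu m_{\nu-1}}+2^{am_\nu}\omega(2^{-an_\nu}h_{n_\nu})
\]
satisfy
\[
\sum_{\nu\ge1}c_\nu^q\le C\sum_{k\ge N_M}x_k^q+\eps_M .
\]
\end{proposition}

\begin{proof}
All constants below are independent of $x$ and $M$.

\emph{Step 1: the modulus.} The function $\lambda(t)=\log_2(2^t\omega(2^{-t}))$ is non-negative and non-decreasing on $[0,\infty)$, and $\lambda(2^j)=2^j\alpha_j$. Set $L_n=\lambda(2an)/a$. Using~\eqref{conc} with $\delta'=2^{-2an}$, we find
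\begin{equation}\label{buffer}
2^{a(n-L_n)}\omega(2^{-an}h_n)\le h_n+2^{-an}.
\end{equation}
Fix $i_0\in\N$ with $2^{i_0}\ge4a$, and set $\hat\alpha_j=\max(\alpha_{j+i_0},1/(j+1))$. Then
\begin{equation}\label{Ln}
L_n\le C2^j\hat\alpha_j\qquad\text{for }2^j\le n<2^{j+1}.
\end{equation}
In particular $L_n=o(n)$. Choose $A$ such that $\sum_j(2^{-A/\hat\alpha_j}+2^{-A/\beta_j})<\infty$.

\emph{Step 2: the exponents.} We add a fixed sequence to $x^q$, in order to keep $\tau_nL_n$ bounded. Let $\eta_k=2^{-A/\hat\alpha_j}$ if $k=2^j$ with $j\ge j_0$, and $\eta_k=0$ otherwise. Here $j_0\ge1$ is so large that $\theta:=(\rho_0/\rho)^q+\sum_k\eta_k<1$. Let $\tau_n$ be associated, as in Lemma~\ref{Lstop}, with
\[
w_k=(x_k/\rho)^q+\eta_k .
\]
The pairs $(n,\underline{\tau_n})$ are allowed. If $2^j\le n<2^{j+1}$ and $j\ge j_0$, then $2^{q\tau_n2^j}\eta_{2^j}\le1$, so that $\tau_n\le A2^{-j}/\hat\alpha_j$. With~\eqref{Ln}, this gives
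\begin{equation}\label{taun}
\tau_nL_n\le C,\qquad\tau_n\le C\,\frac{\log n}{n}\qquad(n\ge2^{j_0}).
\end{equation}
Lemma~\ref{Lstop} thus applies for all large $M$, and provides $n_\nu$ and $t_\nu$. By~\eqref{taun}, there are integers $N_M\le M$, independent of $x$ and tending to infinity, such that
\begin{equation}\label{sum1}
\sum_{\nu\ge1}2^{-qn_\nu t_\nu}\le C\sum_{k\ge N_M}(x_k^q+\eta_k).
\end{equation}

\emph{Step 3: the blocks.} Set $t'_\nu=\underline{t_\nu}$ and $m_\nu=n_\nu-L_{n_\nu}$. Since $m_0\le M$ and $m_\nu\to\infty$, the intervals $(m_{\nu-1},m_\nu]$, some of which may be empty, cover $(M,\infty)$. By~\eqref{spacing}, \eqref{taun} and the monotonicity of $L_n$,
\[
(n_\nu-m_{\nu-1})t'_\nu\le(n_\nu-n_{\nu-1})t_\nu+L_{n_\nu}t_\nu\le C .
\]
Together with~\eqref{buffer}, this yields
\[
c_\nu\le C2^{-n_\nu t'_\nu}+h_{n_\nu}+2^{-an_\nu}.
\]
Young's inequality gives $\sum_{n\ge M}(h_n+2^{-an})^q\le C\sum_{k\ge M}x_k^q+C2^{-aM}$. It remains to replace $t_\nu$ by $t'_\nu$ in~\eqref{sum1}.

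\emph{Step 4: the gaps.} Let $I_j=\{\nu\ge1:2^{-j-1}<t_\nu\le2^{-j}\}$, which is an interval of integers. By~\eqref{taun}, $I_j$ is empty unless $j\ge j_M$, where $j_M\to\infty$ does not depend on $x$. Taking $M_0$ large, we may assume $\beta_j\le1/2$ for $j\ge j_M$. For $\nu\in I_j$ we then have
\[
t'_\nu\ge t_\nu-2^{-j}\beta_j,\qquad t'_\nu\ge2^{-j-2},\qquad n_{\nu+2}-n_\nu\ge2^j .
\]
If $n_\nu2^{-j}\beta_j\le4A$, the first inequality gives $2^{-n_\nu t'_\nu}\le2^{4A}2^{-n_\nu t_\nu}$. For the other $\nu\in I_j$, the second gives $2^{-qn_\nu t'_\nu}\le2^{-n_\nu2^{-j-2}}\le2^{-A/\beta_j}$. By the third, the middle quantity decreases at least by a factor $2^{1/4}$ every two steps. Hence
\[
\sum_{\nu\ge1}2^{-qn_\nu t'_\nu}\le C\sum_{\nu\ge1}2^{-qn_\nu t_\nu}+C\sum_{j\ge j_M}2^{-A/\beta_j}.
\]
The proposition follows, with $\eps_M=C\big(2^{-aM}+\sum_{k\ge N_M}\eta_k+\sum_{j\ge j_M}2^{-A/\beta_j}\big)$.
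\end{proof}

\subsection{Continuity}
Let $v\in U'$ and $M\ge\max(M_0,n_*)$. We apply Lemma~\ref{Lblock} on each block of Proposition~\ref{Penv} and sum over $\nu$:
\[
\sum_{k>M}y_k^q\le C\sum_{\nu\ge1}c_\nu^q\le C\,\Theta_{N_M}(v)^q+C\eps_M .
\]
By~\eqref{tail}, this proves~\eqref{goal} with $r=q$. The proof of Theorem~\ref{Tmain} is complete.

\subsection{Proof of Proposition~\ref{Pold}}
Given $u\in U$ and $\rho_0>\|u\|_{s,q}$, choose $U'$ and $n_*$ as in~\eqref{nbhd}. Inequality~\eqref{point} uses only~\eqref{W}. We apply it with $k=n\ge n_*$, and bound its first term by the tame estimate and~\eqref{M2}. For $v\in U'$ this gives
\[
y_n\le C2^{-bn}+C\sum_{k\le n}2^{-b(n-k)}x_k+C\sum_{k\ge n}2^{-a(k-n)}x_k .
\]
The terms $y_n$ with $n<n_*$ are bounded on $U'$, by~\eqref{W}. We multiply by $2^{\tau n}$ and apply Young's inequality. Its constants are uniform for $0\le\tau\le b/2$. \qed

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{S:4}

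\subsection{Proof of Theorem~\ref{T1}}\label{S:4.1}
We prove the theorem under a weaker hypothesis: (H2) is assumed only for $\sigma\in s+\T$, where $\T$ is such that $(\beta_j)$ is a Nakano sequence.

We use the grading of Example~\ref{Ex}(1), with $q=2$. Fix $u\in U$ and $\|u\|_{H^s}<\rho_0<\rho<R$, and take $U'$ and $n_*$ as in~\eqref{nbhd}. Intersecting $\T$ with a smaller interval changes only finitely many $\beta_j$, so we may assume $2^b\rho<R$. By~\eqref{sob}, we then have $S_nv\in B_{s+\tau}(R)$ whenever $(n,\tau)$ is allowed.

Let $v\in U'$ and $M\ge\max(M_0,n_*)$. Let $Q_\nu$ be the sum of the $P_k$ over the block $m_{\nu-1}<k\le m_\nu$ given by Proposition~\ref{Penv}. By (H1), (H2) and~\eqref{sob},
\[
\|Q_\nu\Phi(v)\|_{L^\mu H^s}\le2^{-t'_\nu m_{\nu-1}}\|\Phi(S_{n_\nu}v)\|_{L^\mu H^{s+t'_\nu}}
+2^{a(m_\nu+1)}\|\Phi(v)-\Phi(S_{n_\nu}v)\|_{L^\mu H^{s_0}}\le Cc_\nu .
\]
Since $\mu\ge2$, Plancherel's theorem and the triangle inequality in $L^{\mu/2}(0,T)$ give
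\begin{equation}\label{tailmu}
\|(I-S_M)\Phi(v)\|_{L^\mu H^s}^2\le\sum_{\nu\ge1}\|Q_\nu\Phi(v)\|_{L^\mu H^s}^2\le C\,\Theta_{N_M}(v)^2+C\eps_M .
\end{equation}
For fixed $M$, the map $v\mapsto S_M\Phi(v)$ is continuous with values in $L^\mu H^s$, by (H1). With~\eqref{tail} and~\eqref{tailmu}, this proves i).

In the situation of ii), the functions $S_M\Phi(v)$ belong to $C^0([0,T];H^s)$. By~\eqref{tailmu} with $u=v$, they form a Cauchy sequence in that space. Their limit is $\Phi(v)$. \qed

\subsection{Proof of Theorem~\ref{T2}}
For $N\in\N$, let $F_N$ be the set of $\sigma\in[s,s_1]$ such that
\[
\|\Phi(v)\|_{L^\mu H^\sigma}\le N\qquad\text{for all }v\in H^\infty\cap B_\sigma(R).
\]
These sets cover $(s,s_1)$. They are also closed. Indeed, let $\sigma_i\in F_N$ tend to $\sigma$, and let $v\in H^\infty\cap B_\sigma(R)$. Then $v\in B_{\sigma_i}(R)$ for large $i$, and Fatou's lemma gives $\|\Phi(v)\|_{L^\mu H^\sigma}\le N$.

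Let $\sigma\in F_N\cap(s,s_1)$, and set $\T=\{\tau\ge0:\sigma+\tau\in F_N\}$. Suppose that the associated $(\beta_j)$ is a Nakano sequence. Then Section~\ref{S:4.1} applies with $\sigma$ in place of $s$ and $U=B_\sigma(R)$, and $\Phi\colon B_\sigma(R)\to L^\mu H^\sigma$ is continuous. By Lemma~\ref{LMarc}, this is the case for almost every $\sigma\in F_N$. It is also the case at every interior point of $F_N$. By Baire's theorem, the union of the interiors of the $F_N$ is a dense open subset of $(s,s_1)$. \qed

\section{Proof of Theorem~\ref{Tsharp}}\label{S:5}

For $x\in\R^\N$ we write $|x|_{\tau,r}=\|x\|_{s+\tau,r}=\|(2^{\tau k}x_k)\|_{\ell^r}$.

\subsection{A gluing construction}
A \emph{mode} is a quadruple $(n,m,\eps,\zeta)$, where $n\ge2$ is even, $m\ge1$ is odd and $\eps,\zeta\in(0,1]$. It will turn the input $\eps e_n$ into the output $\zeta e_m$. Its \emph{cost} is
\[
\frac{\zeta2^{-am}}{\omega(\eps2^{-an})}.
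\]
Suppose that for each $i\ge1$ we are given a finite non-empty family $\cP_i$ of modes, with distinct values of $n$, distinct values of $m$, and total cost at most $2^{-i}$. Suppose also that
\[
z_i:=e_0+\sum_{\cP_i}\eps e_n\longrightarrow e_0\quad\text{in }\ell^q .
\]
Then $d_i=\max_{\cP_i}\eps2^{-an}$ tends to $0$. We keep only a subsequence of the indices $i$, along which $d_i$ is at least halved at each step. With $[x]=\sup_{k\text{ even}}2^{-ak}|x_k|$, we define
\[
V(x)=\sum_i\ \sum_{(n,m,\eps,\zeta)\in\cP_i}\Big(1-\frac{4[x-z_i]}{\eps2^{-an}}\Big)_+\,\zeta e_m .
\]
A mode is \emph{active} at $x$ if its coefficient in this sum is not zero. If a mode of $\cP_i$ is active, then
\begin{equation}\label{active}
|x_n|\ge\eps/2,\qquad|x_0|\ge1/2,\qquad 3d_i/4<[x-e_0]<5d_i/4 .
\end{equation}
By the last property, all the modes active at a given point belong to a single family. In particular,
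\begin{equation}\label{jump}
V(e_0)=0,\qquad V(z_i)=\sum_{\cP_i}\zeta e_m .
\end{equation}
If $[x-x']\le\delta$, the coefficients of a mode at $x$ and at $x'$ differ by at most $4\min(1,\delta/(\eps2^{-an}))$. By~\eqref{conc}, this is at most $4\omega(\delta)/\omega(\eps2^{-an})$. Summing the costs, we get
\begin{equation}\label{Vmod}
|V(x)-V(x')|_{-a,1}\le4\,\omega\big(|x-x'|_{-a,\infty}\big),
\end{equation}
which is stronger than~\eqref{W}.

\subsection{Choice of the modes}
In each of the four cases below, the discontinuity at $e_0$ follows from~\eqref{jump}. It remains to check the costs and the bounds. In Cases 2 and 4 we compute the costs with the modulus $\min(\delta,1)$, which lies below every modulus. In these two cases we may also assume $2^{i-1}\ge R$ when checking~\eqref{B}, since the finitely many other families give outputs bounded in $|\cdot|_{b,q}$.

\smallskip
\emph{Case 1: $\limsup\alpha_j=1$.} For each $i$ there is an odd $m$ such that $\omega(2^{-2aim})\ge4^i2^{-am}$, since otherwise $\omega(\delta)=O(\delta^{1/(2i)})$. Let $\cP_i$ consist of the single mode $(2im,m,2^{-i},1)$. By~\eqref{conc}, its cost is at most $2^{-i}$. Suppose that it is active at $x$, and let $\tau\ge0$. If $\tau m\le1$, then $2^{\tau m}\le2\le4|x_0|$. If $\tau m>1$, then $\tau(n-m)\ge i$, and so $2^{\tau m}\le\eps2^{\tau n}\le2\cdot2^{\tau n}|x_n|$. Thus $|V(x)|_{\tau,q}\le4|x|_{\tau,q}$.

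\smallskip
\emph{Case 2: $\limsup\beta_j=1$.} Given $i$, choose an odd $\ell\ge2i/a$, then $t\in(0,1/\ell]$ with $\underline t\le t/i$, and then an even $n\in[2i/t,4i/t]$. Let $\cP_i$ consist of the single mode $(n,n+\ell,2^{-i},1)$. Its cost is $2^{i-a\ell}\le2^{-i}$. If it is active at $x$, then
\begin{equation}\label{exit}
|x|_{\tau,q}\ge2^{-i-1}2^{tn}\ge2^{i-1}\qquad\text{for all }\tau\ge t .
\end{equation}
Hence, if $\tau\in\T$ and $|x|_{\tau,q}<R$, then $\tau\le\underline t\le t/i$. It follows that $|V(x)|_{\tau,q}\le2^{\tau(n+\ell)}\le2^5$.

\smallskip
\emph{Case 3: $q<\infty$ and $(\alpha_j)$ is not a Nakano sequence.} We use only large indices $j$ with $\alpha_j\ge1/j$. The series $\sum2^{-A/\alpha_j}$ over these indices still diverges for every $A$. Fix $i_1\in\N$ with $a2^{i_1}\ge1$, and let $c=\min(1,1/a)/4$. Choose an odd integer $\ell_j\in[c2^j\alpha_j,2c2^j\alpha_j]$. Given $i$, set
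\[
n_j=2^{j+i_1},\qquad m_j=n_j-\ell_j,\qquad\zeta_j=2^{-2in_j/\ell_j},\qquad\eps_j=2^{-i}\zeta_j .
\]
The $m_j$ are distinct because $n_j/2\le m_j<n_j$. With $\lambda$ as in the proof of Proposition~\ref{Penv}, we have $\lambda(an_j)\ge2^j\alpha_j\ge2a\ell_j$. By~\eqref{conc}, the cost of the $j$th mode is at most
\[
2^{i+a\ell_j-\lambda(an_j)}\le2^{i-2^{j-1}/j},
\]
which is summable in $j$. On the other hand $\zeta_j^q\ge2^{-A/\alpha_j}$ with $A=qi2^{i_1+1}/c$, so that $\sum_j\zeta_j^q=\infty$. We can therefore take for $\cP_i$ a finite set of these modes, with total cost at most $2^{-i}$ and
\begin{equation}\label{mass}
1\le\sum_{\cP_i}\zeta_j^q\le2 .
\end{equation}
Then $\|z_i-e_0\|_{\ell^q}\le2^{1-i}$.

Let $\tau\ge0$, and consider a mode active at $x$. If $\tau\ell_j\ge i$, then $\zeta_j2^{\tau m_j}\le\eps_j2^{\tau n_j}\le2\cdot2^{\tau n_j}|x_{n_j}|$. Otherwise $\zeta_j\le2^{-2\tau n_j}$. In that case $\zeta_j2^{\tau m_j}$ is at most $2\zeta_j$ when $\tau n_j\le1$, and at most $2^{-\tau n_j}$ when $\tau n_j>1$. The terms of the last kind have sum at most $\sum_{l\ge0}2^{-2^l}<1$. Using~\eqref{active} and~\eqref{mass}, we conclude that
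\[
|V(x)|_{\tau,q}\le2|x|_{\tau,q}+5\le12|x|_{\tau,q}.
\]

\smallskip
\emph{Case 4: $q<\infty$ and $(\beta_j)$ is not a Nakano sequence.} We use only indices with $\beta_j>0$. Choose $t_j\in(2^{-j-1},2^{-j}]$ with $\underline{t_j}\le t'_j:=(1-\beta_j/2)t_j$. Let $\ell_j$ be the least odd integer $\ge j/a$. Given $i$, choose successively even integers
\[
n_j\in\Big[\frac{4i}{\beta_jt_j},\frac{8i}{\beta_jt_j}\Big]
\]
such that the $n_j$ are distinct and the $m_j=n_j+\ell_j$ are distinct. This is possible, since there are at least $2^{j+1}$ candidates and at most $2j$ of them are excluded. Set $\zeta_j=2^{2i-t_jn_j}$ and $\eps_j=2^{-i}\zeta_j$. Then
\[
2^{-8i/\beta_j}\le\zeta_j\le2^{-t'_jn_j},
\]
and the cost of the $j$th mode is at most $2^{i-j}$. As before, we choose $\cP_i$ with total cost at most $2^{-i}$ and satisfying~\eqref{mass}.

Let $\tau\in\T$ and $|x|_{\tau,q}<R$, and consider a mode active at $x$. Since $\eps_j2^{t_jn_j}=2^i\ge2R$, \eqref{active} forces $\tau<t_j$. Hence $\tau\le t'_j$, and in particular $\tau\ell_j\le2^{-j}\ell_j\le C$. If $\tau n_j\le1$, then $\zeta_j2^{\tau n_j}\le2\zeta_j$. If $\tau n_j>1$, then
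\[
\zeta_j2^{\tau n_j}\le2^{-(t'_j-\tau)n_j}\le2^{1-t'_j/\tau}\le2^{1-2^{-j-2}/\tau}.
\]
The sum of the last quantity over all $j$ with $2^{-j}\ge\tau$ is bounded by an absolute constant. Hence $|V(x)|_{\tau,q}\le C$. This completes the proof of Theorem~\ref{Tsharp}. \qed

\subsection{Counterexamples in Sobolev spaces}\label{S:5.3}
Take $q=2$, and choose $\phi_k=P_k\phi_k$ with $\|\phi_k\|_{H^s}=1$. Set $\mathsf Lv=(\operatorname{Re}\langle v,\phi_k\rangle_{H^s})_k$ and $\mathsf Rx=\sum_kx_k\phi_k$. Then $\mathsf{LR}=\mathrm{Id}$, and both maps have norm at most $2^{|\tau|}$ between $H^{s+\tau}$ and $X^{s+\tau}_2$. The map $\widetilde V=\mathsf R\circ V\circ\mathsf L$ therefore inherits the estimates of $V$, and is discontinuous at $\phi_0$. We take $R>1$ and justify the three claims made in the introduction.

\smallskip
\emph{Non-admissible moduli.} The map $V$ depends only on the even coordinates, and its values have only odd coordinates. Hence $\Phi_t=\mathrm{Id}+t\widetilde V$ is a one-parameter group, namely the flow of $\partial_tu=\widetilde V(u)$. In Case 3, it satisfies the estimate of (H1) on $B_s(R)$ with the given modulus. It also satisfies $\|\Phi_t(v)\|_{H^\sigma}\le(1+C|t|)\|v\|_{H^\sigma}$ for $\sigma\in[s,s_1]$ and all $t\in\R$, which gives (H2) and (F2). Yet $\Phi_t$ is discontinuous in $H^s$ for every $t\ne0$. In particular, the exponent $\exp(-C_0t)$ in (F1) cannot be replaced by a constant smaller than $1$.

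\smallskip
\emph{Exceptional exponents.} Take Case 2 with $\T=\{0\}$. The map $V$ is weakly Lipschitz, and $|V|_{0,2}\le1$. The number $t$ attached to $\cP_i$ tends to $0$ as $i\to\infty$. So, for fixed $\tau>0$, \eqref{exit} shows that only finitely many families are active on a bounded subset of $X^{s+\tau}_2$. Thus $\widetilde V$ is bounded on the bounded sets of every $H^\sigma$ with $\sigma\ge s$, and it is discontinuous in $H^s$. The same formulas define $\widetilde V$ on $H^{s_0}$, where it is Lipschitz and has range in the unit ball of $H^s$. Hence the exceptional set in Theorem~\ref{T2} need not be empty.

\smallskip
\emph{The range $1\le\mu<2$.} Let $\ell_j$ be as in Case 4, and let $\eps=2^{-i/\mu}$. Let $\cP_i$ consist of $2^i$ modes $(2^j,2^j+\ell_j,\eps,\eps)$, with indices $j>i$ so large that $i\ell_j\le2^j$. For the modulus $\min(\delta,1)$ the total cost is at most $2^{-i}$. We have $\|z_i-e_0\|_{\ell^2}=2^{i/2-i/\mu}\to0$, while $|V(z_i)|_{0,\mu}=1$.

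Let $\tau\ge0$ and $|x|_{\tau,2}<R$. An active mode satisfies $\eps2^{\tau2^j}\le2R$, and hence $2^{\tau\ell_j}\le(2^{i+1}R)^{1/i}\le4R$. The numbers $\eps2^{\tau2^j}$ with $\tau2^j\le1$ have $\ell^\mu$ norm at most $2$. The others at least double from one to the next, so the active ones have sum at most $4R$. Thus $|V(x)|_{\tau,\mu}\le4R(2+4R)$. Now let $\chi_k$ be functions with disjoint supports and norm $1$ in $L^\mu(0,T)$. The map $\Phi(v)(t)=\sum_kV(\mathsf Lv)_k\,\chi_k(t)\phi_k$ satisfies (H2), and by~\eqref{Vmod} it satisfies (H1) with $\omega(\delta)=\delta$. It is not continuous with values in $L^\mu H^s$.

\section{Proof of Theorem~\ref{T3}}\label{S:6}

Decreasing $s_1$, we may assume $b\le a/2$. Constants in this section depend only on $a,b,R,T,C_0,C_1$. We keep the notation of Example~\ref{Ex}(1), and write $x_k(v)=\|P_kv\|_{H^s}$. Let $\pi_v$ be the measure on $[0,\infty)$ which is the image of $\langle\xi\rangle^{2s}|\hat v(\xi)|^2d\xi$ under $\xi\mapsto\log_2\langle\xi\rangle$, the Fourier transform being unitary. Then
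\begin{equation}\label{meas}
\begin{gathered}
\|v\|_{H^\sigma}^2=\int4^{(\sigma-s)\eta}\,d\pi_v(\eta),\qquad\pi_v([k,k+1))=x_k(v)^2,\\
|\pi_v-\pi_w|([k,k+1))\le x_k(v-w)\big(x_k(v)+x_k(w)\big).
\end{gathered}
\end{equation}
If $v\in B_s(R)$, then $\Phi_t(S_nv)\to\Phi_t(v)$ in $H^{s_0}$ by (F1). Hence (F2) and Fatou's lemma give
\begin{equation}\label{apriori}
\|\Phi_t(v)\|_{H^s}\le e^{C_1t}\|v\|_{H^s}.
\end{equation}

\subsection{A localized energy}
Let $N$ be a large power of $2$ and let $\tau=N^{-1/2}$. We assume in particular that $e^{2\tau}\le2^{b/2}$. Set
\[
\psi(\eta)=e^{\tau\eta}-e^{2\tau\eta},\qquad
E_N(v)=\tau\sum_{N\le n<3N}\int_{[0,n)}\psi(\eta-n)\,d\pi_v(\eta).
\]
Two Sobolev weights are combined here so that $\psi(0)=0$, as in Richardson extrapolation. This makes the error caused by truncation at frequency $2^n$ small. The negative sign is the reason why we need both inequalities in (F2).

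We have $E_N(v)=\int W_N\,d\pi_v$, where $0\le W_N(\eta)\le Ce^{-\tau(N-\eta)_+}$ and $W_N$ vanishes on $[3N,\infty)$. If $\eta\in[N,2N)$, at least $1/(2\tau)$ indices $n$ in the sum satisfy $1\le\tau(n-\eta)\le2$, so $W_N(\eta)\ge c>0$. Consequently
\begin{equation}\label{equiv}
c\,\pi_v([N,2N))\le E_N(v)\le C\,\Gamma_N(v),\qquad\text{where }\Gamma_N(v)=\pi_v([N/2,4N))+\frac1N .
\end{equation}

\begin{lemma}\label{Lstep}
For $N$ large, $v\in B_s(R)$ and $0\le t\le\min(T,1/N)$, we have
\[
|E_N(\Phi_t(v))-E_N(v)|\le\frac CN\,\Gamma_N(v).
\]
\end{lemma}

\begin{proof}
Let $N\le n<3N$, and set
\[
c_n=2^{-bn}+\sum_k2^{-b|n-k|}x_k(v),\qquad w=\Phi_t(v),\qquad w_n=\Phi_t(S_nv).
\]
Then $\|S_nv\|_{H^{s_1}}\le C2^{bn}c_n$ and $\|v-S_nv\|_{H^{s_0}}\le\delta:=2^{-an}c_n$. Since $\delta\ge2^{-3(a+b)N}$ and $t\le1/N$, we have $\delta^{\exp(-C_0t)}\le C\delta$. Thus (F1) and (F2) give, for all $k$,
\[
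x_k(w-w_n)\le C2^{a(k-n)}c_n,\qquad x_k(w_n)\le C2^{b(n-k)}c_n .
\]
Consider the signed measure $1_{[0,n)}\pi_w-\pi_{w_n}$. Its total variation on $[k,k+1)$ is at most $C2^{-b|k-n|}c_n^2$. For $k<n$ this follows from both bounds, \eqref{meas} and $a\ge2b$. For $k\ge n$ it follows from the second bound. As $|\psi(\eta)|\le\tau|\eta|\,2^{b|\eta|/2}$, we deduce
\begin{equation}\label{bdry}
\Big|\int_{[0,n)}\psi(\eta-n)\,d\pi_w-\int\psi(\eta-n)\,d\pi_{w_n}\Big|\le C\tau c_n^2 .
\end{equation}
The case $t=0$ is the same inequality with $v$ and $S_nv$ in place of $w$ and $w_n$.

Next, apply (F2) to $S_nv$ at the two exponents $\sigma$ defined by $4^{\sigma-s}=e^{\tau}$ and $4^{\sigma-s}=e^{2\tau}$. Since $\pi_{S_nv}$ is carried by $[0,n+1)$, this gives
\begin{equation}\label{bulk}
\Big|\int\psi(\eta-n)\,d(\pi_{w_n}-\pi_{S_nv})\Big|\le Ct\sum_{k\le n}e^{\tau(k-n)}x_k(v)^2 .
\end{equation}
We add~\eqref{bulk} and the two instances of~\eqref{bdry}, multiply by $\tau$ and sum over $n$. Since $\tau^2=1/N\ge t$, we obtain
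\[
|E_N(w)-E_N(v)|\le\frac CN\sum_{N\le n<3N}\Big(c_n^2+\tau\sum_{k\le n}e^{\tau(k-n)}x_k(v)^2\Big).
\]
In the sum over $n$, the indices $k\in[N/2,4N)$ contribute at most $C\pi_v([N/2,4N))$, by Young's inequality. Since $\|v\|_{H^s}<R$, all the other terms contribute at most $C(N2^{-bN}+e^{-\sqrt N/2})\le C/N$.
\end{proof}

\subsection{Continuity}
Let $v\in B_s(e^{-C_1T}R)$ and $v(t)=\Phi_t(v)$. By~\eqref{apriori}, $v(t)\in B_s(R)$ for all $t\le T$. For $j\ge0$ define the bounded non-decreasing functions
\[
M_j(t)=\sup_{t'\le t}\pi_{v(t')}([2^j,2^{j+1})),\qquad\widetilde M_j=M_{j-1}+M_j+M_{j+1}+2^{-j},
\]
with $M_{-1}=0$. Let $N=2^j$ be large. We apply Lemma~\ref{Lstep} on successive time intervals of length at most $1/N$, using the semigroup property. With~\eqref{equiv}, this gives
\[
M_j(t)\le C\widetilde M_j(0)+\frac CN\sum_{0\le l\le Nt}\widetilde M_j(l/N)
\le C\widetilde M_j(0)+C\int_0^t\widetilde M_j(t')\,dt' .
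\]
Here the last term of the sum contributes $O(2^{-j})$, and was absorbed in $C\widetilde M_j(0)$. The resulting inequality also holds for the finitely many remaining $j$, because $M_j\le R^2$.

The functions $G_j=\sum_{i\ge0}2^{-|i-j|}(M_i+2^{-i})$ therefore satisfy $G_j(t)\le CG_j(0)+C\int_0^tG_j$. Gronwall's lemma yields $M_j(T)\le CG_j(0)$. Summing over $j\ge2J$, we find
\[
\sup_{t\le T}\pi_{v(t)}\big([2^{2J},\infty)\big)\le C\,\pi_v\big([2^J,\infty)\big)+C2^{-J}.
\]
By~\eqref{tail}, the right-hand side is as small as we wish when $J$ is large and $v$ is close to $u$ in $H^s$. For fixed $M$, (F1) shows that $S_M(\Phi_t(v)-\Phi_t(u))\to0$ in $H^s$, uniformly in $t$, as $v\to u$. Theorem~\ref{T3} follows. \qed

\appendix
\section{The Marcinkiewicz integral}

The following lemma is a one-sided form of a classical theorem of Marcinkiewicz; see~\cite[Chapter~I]{Stein}. We include the short proof.

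\begin{lemma}\label{LMarc}
Let $F\subset\R$ be compact. For almost every $\sigma\in F$, the numbers $\beta_j$ associated by~\eqref{beta} with $\T=\{\tau\ge0:\sigma+\tau\in F\}$ satisfy $\sum_j\beta_j^2<\infty$. In particular, they form a Nakano sequence.
\end{lemma}

\begin{proof}
For $t\ge\min F$, let $d(t)=t-\max(F\cap(-\infty,t])$. Every $\sigma\in F$ with $\sigma\le t$ satisfies $t-\sigma\ge d(t)$. By Fubini's theorem,
\[
\int_F\int_0^1\frac{d(\sigma+\tau)}{\tau^2}\,d\tau\,d\sigma
\le\int_{\min F}^{1+\max F}1_{\{d(t)>0\}}\,d(t)\int_{d(t)}^\infty\frac{d\tau}{\tau^2}\,dt<\infty .
\]
So the inner integral on the left is finite for almost every $\sigma\in F$. Fix such a $\sigma$. Let $2^{-j-1}<\tau\le2^{-j}$ and $\kappa=1-\underline\tau/\tau$, so that $d(\sigma+\tau)=\kappa\tau$. Then $d(\sigma+t)\ge\kappa\tau/2$ for $t\in[(1-\kappa/2)\tau,\tau]\subset[2^{-j-2},2^{-j}]$. Integrating, and taking the supremum over $\tau$, we get
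\[
\beta_j^2\le4\int_{2^{-j-2}}^{2^{-j}}\frac{d(\sigma+t)}{t^2}\,dt .
\]
Hence $\sum_j\beta_j^2<\infty$. The last assertion follows from $2^{-1/\beta}\le C\beta^2$.
\end{proof}

\end{document}
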